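\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Rew}{\mathcal{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Prb}{\mathit{Pr}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\Fair}{\mathit{Fair}}
\newcommand{\fair}{\mathit{fair}}
\newcommand{\prt}{\mathit{prt}}
\newcommand{\cmp}{\mathit{cmp}}
\newcommand{\init}{s^{\mathit{init}}}
\newcommand{\ext}[2]{#1\langle #2\rangle}
\newcommand{\proj}[2]{#1{\upharpoonright}_{#2}}
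\newcommand{\rul}[2]{\dfrac{\begin{array}{c}#1\end{array}}{#2}}

\title{A Short Proof of the Compositional Rules\\ for Parametric Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mertens, Quatmann and Katoen gave asymmetric and circular assume-guarantee rules, as well as a monotonicity rule, for parametric probabilistic automata. We derive all three from one observation. Once the coin flips of the strategy and of one component are fixed, they act on the other component as a deterministic strategy, and this strategy does not depend on that component's transition probabilities. The monotonicity rule then follows by averaging. The proof is self-contained and, for partial strategies, no longer needs graph-preserving regions. We also show by counterexamples that the original statements need three side conditions.
\end{abstract}

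\section{Introduction}

\emph{Probabilistic automata} (PA)~\cite{Seg95} model concurrent systems that combine nondeterminism with random choice. Since a parallel composition can be far larger than its parts, one wants to verify the parts separately. The \emph{assume-guarantee} (AG) rules of Kwiatkowska et al.~\cite{KNPQ13} make this possible for PA.

In a \emph{parametric} PA (pPA), transition probabilities are polynomials in some parameters. Mertens, Quatmann and Katoen~\cite{MQK25} carried the AG rules over to pPA and added a rule with no non-parametric counterpart: if a probability or expected reward is \emph{monotone} in a parameter for both components, then it is monotone for their composition.

Their proof projects a strategy of the composition onto a component by means of conditional probabilities. Two lemmas on sums over interleavings identify the measure that the projection induces. A third shows that the component's own transition probabilities cancel from the defining fraction, provided their support does not change. Preservation of objectives and of fairness is imported from~\cite{KNPQ13}, and safety is handled through a product with a finite automaton.

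\emph{We replace these calculations by drawing the random choices in advance.}

\begin{example}
A sender and a channel both become more reliable as $p$ grows, and a scheduler that watches both decides when to retransmit. Write down beforehand every coin flip that the scheduler and the channel could need. The sender now faces a fixed decision procedure, which is one of its own deterministic strategies. If raising $p$ in the sender helps under every such strategy, then it helps on average over the recorded flips. The same argument applies to raising $p$ in the channel.
\end{example}

\noindent\textbf{Contributions.}
\begin{itemize}
\item We show that a component sees the rest of the system as a mixture of deterministic strategies (Lemma~\ref{lem:seed}). The mixture is built without the component's transition probabilities, so nothing has to cancel.
\item We deduce the monotonicity rule (Theorem~\ref{thm:mono}) with no projection or conditional probability. For partial strategies it now holds on all well-defined regions.
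\item We deduce the asymmetric and circular rules (Theorems~\ref{thm:asym} and~\ref{thm:circ}) by modus ponens. No result of~\cite{Seg95,KNPQ13,MQK25} is used.
\end{itemize}

\noindent\textbf{Side conditions.}
Read literally, the statements in~\cite{MQK25} are false in three situations, so our theorems make three conditions explicit.
\begin{enumerate}
\item Families of fairness constraints are nonempty.
\item In the monotonicity rule, the varied parameter does not occur in the reward function. Remark~\ref{rem:reward} gives a valid rule for the case that it does.
\item The fair monotonicity rule compares two valuations under strategies that are fair at both. This would be no restriction if fairness were the same at all graph-preserving valuations, as asserted in~\cite{MQK25}, but that assertion fails for infinite-memory strategies.
\end{enumerate}
Appendix~\ref{app:diff} gives a counterexample for each omitted condition.

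Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:proj} contains the main lemma. Section~\ref{sec:obj} treats objectives, Sections~\ref{sec:ag} and~\ref{sec:mono} prove the rules, and Section~\ref{sec:related} discusses related work. The proofs in the main part do not rely on the appendices.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{MQK25}. A \emph{valuation} assigns real numbers to a finite set $V$ of parameters, and a \emph{region} is a set of valuations.

\begin{definition}[pPA]
A \emph{pPA} $\M=(S,\init,V,\mathit{Act},\mathbf P,L)$ over a finite alphabet $\Sigma_\M$ has finitely many states and actions. Each \emph{enabled} pair $(s,\alpha)$ carries a label $L(s,\alpha)\in\Sigma_\M$ and a polynomial $\mathbf P(s,\alpha,s')$ for every $s'\in S$. A valuation $v$ is \emph{well-defined} if every $\mathbf P(s,\alpha,\cdot)[v]$ is a distribution. It is \emph{graph-preserving} if, in addition, no nonzero entry of $\mathbf P$ vanishes at $v$. A region has one of these properties if all its members do.
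\end{definition}

A \emph{path} is a finite or infinite sequence $\pi=s_0,\alpha_0,s_1,\dots$ with $s_0=\init$ and all $(s_k,\alpha_k)$ enabled. Transitions of probability zero are allowed, so paths do not depend on a valuation. The \emph{trace} of $\pi$ is its sequence of labels, and $\pi[0,k]$ is its prefix with $k$ steps.

A \emph{(partial) strategy} $\sigma$ maps each finite path to a subdistribution on the actions enabled at its end. The missing mass is the probability of stopping. The strategy is \emph{complete} if it never stops while an action is enabled, and \emph{deterministic} if all its probabilities are $0$ or $1$. Together with a well-defined $v$ it generates a random path, the \emph{run}. Its law $\Prb^{v,\sigma}_\M$ is determined by the probabilities of the \emph{cylinders}, the sets of paths with a given finite prefix:
\begin{equation}\label{eq:cyl}
\Prb^{v,\sigma}_\M(\text{the run begins with }\pi)=\prod_{k<n}\sigma(\pi[0,k],\alpha_k)\cdot\mathbf P(s_k,\alpha_k,s_{k+1})[v]
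\end{equation}
for $\pi=s_0,\alpha_0,\dots,s_n$. A run that stops counts with its finite trace, as in the sink-state construction of~\cite[Appendix~B]{MQK25}.

\begin{definition}[Composition and extension]
Let $\M_1,\M_2$ be pPAs over $\Sigma_1,\Sigma_2$. The states of $\M_1\parallel\M_2$ are pairs of states. An action with label $\mathsf a\in\Sigma_1\cup\Sigma_2$ consists of one enabled $\mathsf a$-labelled action from each component whose alphabet contains $\mathsf a$. The components that take part move independently, and a component that does not take part keeps its state.

The \emph{alphabet extension} $\ext{\M}{\Gamma}$ adds to every state of $\M$ one self-loop for each label in $\Gamma\setminus\Sigma_\M$.
\end{definition}

If $\Gamma\subseteq\Sigma_1\cup\Sigma_2$, then up to the names of actions
\begin{equation}\label{eq:ext}
\ext{\M_1}{\Gamma}\parallel\M_2\;=\;\M_1\parallel\M_2\;=\;\M_1\parallel\ext{\M_2}{\Gamma}.
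\end{equation}
Indeed, each new label belongs to the other component, which now synchronises with a unique, always enabled self-loop.

\begin{definition}[Fairness]
Let $\C$ be a nonempty family of subsets of $\Sigma_\M$. Let $\Fair_\C$ be the set of words that contain infinitely many letters from each member of $\C$. A strategy is \emph{$\fair_\C$ at $v$} if it is complete and, at $v$, its trace lies in $\Fair_\C$ almost surely.
\end{definition}

\section{Strategy Projections from Random Seeds}\label{sec:proj}

From now on $\M=\M_1\parallel\M_2$. We write $\Prb^{v_1,v_2,\sigma}_\M$ for the law of the run when each $\M_i$ is evaluated at its own well-defined valuation $v_i$. For a path $\pi$ of $\M$, the path $\proj{\pi}{1}$ of $\M_1$ consists of the steps in which $\M_1$ takes part. All statements of this section also hold with the components exchanged.

\begin{lemma}[Seed lemma]\label{lem:seed}
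Fix a strategy $\sigma$ of $\M$ and a valuation $v_2$. There are a probability space $(\Omega,\mu)$ and deterministic strategies $d_\omega$ of $\M_1$, measurable in $\omega\in\Omega$, such that for every $v_1$ and every measurable set $E$ of paths of $\M_1$,
\[
\Prb^{v_1,v_2,\sigma}_\M(\proj{\pi}{1}\in E)=\int\Prb^{v_1,d_\omega}_{\M_1}(E)\,d\mu(\omega).
\]
\end{lemma}

\begin{proof}
Fill two countable tables with independent entries.
\begin{itemize}
\item The \emph{seed} $\omega$ has an entry for each finite path $\pi$ of $\M$. It holds a decision (an action or ``stop'') drawn from $\sigma(\pi)$. If $\M_2$ takes part in that action, it also holds the next state of $\M_2$, drawn according to $v_2$. The law $\mu$ of $\omega$ does not involve $v_1$.
\item The table $Z$ has an entry $Z_{\rho,\alpha}$ for each finite path $\rho$ of $\M_1$ and each action $\alpha$ enabled at its end. It holds the next state of $\M_1$, drawn according to $v_1$.
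\end{itemize}
Build a run of $\M$ by table lookup. After $\pi$, follow the entry of $\omega$ for $\pi$, and if $\M_1$ takes part with action $\alpha$, move it to $Z_{\proj{\pi}{1},\alpha}$. No entry is read twice, because $\pi$ grows in every step and $\proj{\pi}{1}$ grows in every step of $\M_1$. So the run satisfies~\eqref{eq:cyl} and has law $\Prb^{v_1,v_2,\sigma}_\M$.

Now fix $\omega$. The construction becomes a deterministic procedure whose only inputs are the successor states of $\M_1$. Given $\rho=s_0,\alpha_0,\dots,s_n$, execute it with inputs $s_1,\dots,s_n$. If it selects $\alpha_0,\dots,\alpha_{n-1}$ for $\M_1$ and later selects one more action for $\M_1$, let $d_\omega$ choose that action at $\rho$. Otherwise let $d_\omega$ stop at $\rho$; this includes the case that $\M_2$ runs alone forever. Each choice of an action is witnessed by finitely many entries of $\omega$, which gives measurability.

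By construction, $\proj{\pi}{1}$ is the run obtained by playing $d_\omega$ and reading successors from $Z$. For fixed $\omega$, this run has law $\Prb^{v_1,d_\omega}_{\M_1}$. As $Z$ is independent of $\omega$, Fubini's theorem gives the claim.
\end{proof}

This lemma suffices for monotonicity. An AG premise is an implication and need not survive averaging, so for the AG rules we merge the $d_\omega$ into one strategy by Kuhn's argument~\cite{Kuh53}.

\begin{lemma}[Projection]\label{lem:proj}
There is a strategy $\tau$ of $\M_1$, depending only on $\sigma$ and $v_2$, such that $\int\Prb^{v_1,d_\omega}_{\M_1}(E)\,d\mu(\omega)=\Prb^{v_1,\tau}_{\M_1}(E)$ for all $v_1$ and $E$.
\end{lemma}

\begin{proof}
Let $c(\rho)$ be the $\mu$-probability that $d_\omega$ chooses all the actions along $\rho$. Let $c(\rho,\alpha)$ be the probability that it does so and then chooses $\alpha$. We have $c(\init)=1$, $\sum_\alpha c(\rho,\alpha)\le c(\rho)$, and $c(\rho,\alpha,s)=c(\rho,\alpha)$ for all $s$. So $\tau(\rho,\alpha)=c(\rho,\alpha)/c(\rho)$, with $0/0=0$, is a strategy, and its probabilities along $\rho$ multiply to $c(\rho)$. By~\eqref{eq:cyl}, both measures give the cylinder of $\rho$ the value $c(\rho)\prod_k\mathbf P_1(s_k,\alpha_k,s_{k+1})[v_1]$.
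\end{proof}

\section{Verification Objectives}\label{sec:obj}

A \emph{payoff} over an alphabet $\Gamma$ is a measurable function $g$ from the finite and infinite words over $\Gamma$ to $[0,\infty]$. We apply it to a run by deleting all labels outside $\Gamma$ from the trace, and write $\Ex(g)$ for the expectation. Two kinds of payoff matter:
\begin{itemize}
\item the indicator of a measurable language $\Lang$, whose expectation is written $\Prb(\Lang)$;
\item the total reward under $\Rew[v]$, where the \emph{reward function} $\Rew$ assigns to each label a polynomial that is nonnegative on the regions considered.
\end{itemize}
The trace of $\proj{\pi}{1}$ is the trace of $\pi$ restricted to $\Sigma_1$. Hence, for every payoff $g$ over a subset of $\Sigma_1$, Lemmas~\ref{lem:seed} and~\ref{lem:proj} give
\begin{equation}\label{eq:pay}
\Ex^{v_1,v_2,\sigma}_\M(g)=\int\Ex^{v_1,d_\omega}_{\M_1}(g)\,d\mu(\omega)=\Ex^{v_1,\tau}_{\M_1}(g).
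\end{equation}

An \emph{objective} compares the probability of a language, or an expected total reward, with a constant by one of $<,\le,\ge,>$. A \emph{query} is a finite conjunction of objectives. A \emph{safety language} consists of all words with no prefix in a given set of bad words. A query is \emph{safe} if all its objectives have the form $\Prb(\Lang)\ge r$ for safety languages $\Lang$.

The next lemma holds in any pPA. It lets us apply premises about complete strategies to partial ones.

\begin{lemma}[Completion]\label{lem:compl}
For every strategy $\tau$ there is a complete strategy $\bar\tau$ with the following properties at every well-defined $v$.
\begin{enumerate}
\item[(a)] $\Prb^{v,\tau}(\Lang)\ge\Prb^{v,\bar\tau}(\Lang)$ for every safety language $\Lang$.
\item[(b)] If $\Prb^{v,\tau}(\Fair_\C)=1$, then $\Prb^{v,\bar\tau}=\Prb^{v,\tau}$, so $\bar\tau$ is $\fair_\C$ at $v$. If $v$ is also graph-preserving, then $\Prb^{w,\bar\tau}=\Prb^{w,\tau}$ for all graph-preserving $w$.
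\end{enumerate}
\end{lemma}

\begin{proof}
Move the stopping probability to an enabled action wherever there is one. By~\eqref{eq:cyl}, no cylinder loses probability. The runs that violate $\Lang$ form a disjoint union of cylinders, namely those of the minimal paths with a bad trace. This gives~(a).

In~(b) the run is almost surely infinite, since $\C\ne\emptyset$. So $\bar\tau$ and $\tau$ agree on all paths that have positive probability under $\tau$. By induction on the length, they give the same probability to every cylinder. The paths of positive probability are the same at all graph-preserving valuations, so the induction also works at $w$.
\end{proof}

\section{Assume-Guarantee Reasoning for pPA}\label{sec:ag}

\begin{definition}[AG triple]
Let $\mathcal K$ be a pPA, $R$ a well-defined region and $\star\in\{\prt,\cmp,\fair_\C\}$. We write $\mathcal K,R\models^\star\A\to\G$ if, at every $v\in R$, every strategy of class $\star$ that satisfies the query $\A$ also satisfies the query $\G$. The classes are the partial strategies, the complete strategies, and the strategies that are $\fair_\C$ at $v$. If $\A$ is the empty conjunction, we write $\mathcal K,R\models^\star\G$.
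\end{definition}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\mathcal K=\ext{\M_i}{\Gamma}$ with $\Gamma\subseteq\Sigma_1\cup\Sigma_2$, and let $R$ be well-defined for both components. Let $\A$, $\G$ and $\C$ use only labels of $\mathcal K$. For $\star\in\{\prt,\fair_\C\}$,
\[
\mathcal K,R\models^\star\A\to\G\qquad\text{implies}\qquad\M,R\models^\star\A\to\G.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ext} and symmetry we may assume $\mathcal K=\M_1$. Fix $v\in R$ and a strategy $\sigma$ of $\M$, and take $v_1=v_2=v$ in~\eqref{eq:pay}. Then $\sigma$ and $\tau$ satisfy the same queries over $\Sigma_1$ at $v$, which settles $\star=\prt$. If $\sigma$ is $\fair_\C$ at $v$, then~\eqref{eq:pay} also gives $\Prb^{v,\tau}_{\M_1}(\Fair_\C)=1$. By Lemma~\ref{lem:compl}(b), we can then use the fair strategy $\bar\tau$ in place of $\tau$.
\end{proof}

In the rules below, each region is well-defined for the automaton in its premise, and each $\C_j$ is a nonempty family of sets of labels of that automaton. The queries in the left-hand rules are safe, and those in the right-hand rules are arbitrary.

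\begin{theorem}[Asymmetric rule]\label{thm:asym}
Let $\A$ be a query over $\Sigma_\A\subseteq\Sigma_1$ and $\G$ a query over $\Sigma_2\cup\Sigma_\A$. The following rules are sound:
\[
\rul{\M_1,R_1\models^{\cmp}\A\\ \ext{\M_2}{\Sigma_\A},R_2\models^{\prt}\A\to\G}{\M,R_1\cap R_2\models^{\cmp}\G}
\qquad
\rul{\M_1,R_1\models^{\fair_{\C_1}}\A\\ \ext{\M_2}{\Sigma_\A},R_2\models^{\fair_{\C_2}}\A\to\G}{\M,R_1\cap R_2\models^{\fair_{\C_1\cup\C_2}}\G}
\]
\end{theorem}

\begin{theorem}[Circular rule]\label{thm:circ}
Let $\A_1$, $\A_2$ and $\G$ be queries over $\Gamma_1\subseteq\Sigma_2$, $\Gamma_2\subseteq\Sigma_1\cup\Gamma_1$ and $\Sigma_2\cup\Gamma_2$, respectively. The following rules are sound:
\[
\rul{\ext{\M_1}{\Gamma_1},R_1\models^{\prt}\A_1\to\A_2\\ \ext{\M_2}{\Gamma_2},R_2\models^{\prt}\A_2\to\G\\ \M_2,R_3\models^{\cmp}\A_1}{\M,R_1\cap R_2\cap R_3\models^{\cmp}\G}
\qquad
\rul{\ext{\M_1}{\Gamma_1},R_1\models^{\fair_{\C_1}}\A_1\to\A_2\\ \ext{\M_2}{\Gamma_2},R_2\models^{\fair_{\C_2}}\A_2\to\G\\ \M_2,R_3\models^{\fair_{\C_3}}\A_1}{\M,R_1\cap R_2\cap R_3\models^{\fair_{\C_1\cup\C_2\cup\C_3}}\G}
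\]
\end{theorem}

\begin{proof}[Proof of both theorems]
By Lemma~\ref{lem:compl}(a), a safe query that holds under all complete strategies holds under all partial ones. So Lemma~\ref{lem:transfer} moves every premise to $\M$, on the intersection of the regions. A strategy that is fair for the union of the $\C_j$ is fair for each of them. Each strategy in the conclusion therefore satisfies all the premises, and modus ponens yields $\G$.
\end{proof}

\section{Compositional Reasoning about Monotonicity}\label{sec:mono}

Fix a parameter $p$, and a language or reward function over $\Sigma\subseteq\Sigma_1\cup\Sigma_2$. For a strategy $\sigma$ of a pPA $\mathcal K$, the \emph{solution function} $\sol_{\mathcal K,\sigma}$ maps a valuation to the resulting probability or expected total reward.

\begin{definition}[Monotonicity]
A \emph{$p$-pair} in $R$ consists of valuations $v,v_+\in R$ with $v(p)\le v_+(p)$ that agree on all other parameters. A strategy $\sigma$ is \emph{increasing on $R$} if $\sol_{\mathcal K,\sigma}(v)\le\sol_{\mathcal K,\sigma}(v_+)$ for all $p$-pairs in $R$.
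\end{definition}

\begin{theorem}[Monotonicity rule]\label{thm:mono}
Let $R_i$ be well-defined for $\M_i$. In the case of a reward function, assume that $p$ does not occur in it; other parameters may.
\begin{enumerate}
\item[(a)] Suppose that, for $i=1,2$, every strategy of $\ext{\M_i}{\Sigma}$ is increasing on $R_i$. Then every strategy of $\M$ is increasing on $R_1\cap R_2$.
\item[(b)] Suppose that, for $i=1,2$, the region $R_i$ is graph-preserving, and every strategy of $\ext{\M_i}{\Sigma}$ that is $\fair_{\C_i}$ at some valuation of $R_i$ is increasing on $R_i$. Then
\[
\sol_{\M,\sigma}(v)\le\sol_{\M,\sigma}(v_+)
\]
for every $p$-pair in $R_1\cap R_2$ and every $\sigma$ that is $\fair_{\C_1\cup\C_2}$ at $v$ and $v_+$. In particular, every strategy that is fair throughout $R_1\cap R_2$ is increasing there.
\end{enumerate}
Both parts also hold for decreasing solution functions.
\end{theorem}

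\begin{proof}
By~\eqref{eq:ext} we may replace each $\M_i$ by $\ext{\M_i}{\Sigma}$. Fix $\sigma$ and a $p$-pair $v,v_+$. The payoff $g$ is the same at $v$ and $v_+$. Put $f(v_1,v_2)=\Ex^{v_1,v_2,\sigma}_\M(g)$. Take the seeds of Lemma~\ref{lem:seed} with $\M_2$ held at $v$. By the first equality in~\eqref{eq:pay} and the premise for $\M_1$,
\begin{equation}\label{eq:step}
f(v,v)=\int\sol_{\M_1,d_\omega}(v)\,d\mu(\omega)\;\le\;\int\sol_{\M_1,d_\omega}(v_+)\,d\mu(\omega)=f(v_+,v).
\end{equation}
Exchanging the components, with $\M_1$ held at $v_+$, gives $f(v_+,v)\le f(v_+,v_+)$. This proves~(a).

For~(b), it remains to justify the inequality between the integrands for almost every $\omega$. Since $\sigma$ is fair at $v$, the first equality in~\eqref{eq:pay} shows that $\Prb^{v,d_\omega}_{\M_1}(\Fair_{\C_1})=1$ for almost every $\omega$. For such $\omega$, Lemma~\ref{lem:compl}(b) says that $\bar d_\omega$ is $\fair_{\C_1}$ at $v$ and has the same solution function on $R_1$ as $d_\omega$. So the premise applies and~\eqref{eq:step} holds. The second step is justified in the same way by the fairness of $\sigma$ at $v_+$.

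For decreasing solution functions, reverse the inequalities.
\end{proof}

\begin{remark}\label{rem:reward}
If $p$ occurs in $\Rew$, the rule holds provided that the premise for $\M_2$ is required for each instantiated reward function $\Rew[w]$, $w\in R_1\cap R_2$. In~\eqref{eq:step}, use the reward $\Rew[v]$ on the left and $\Rew[v_+]$ on the right. In the second step, use $\Rew[v_+]$ on both sides.
\end{remark}

\begin{remark}
The premises in~(b) are those of~\cite{MQK25}, read literally. One could instead take ``fair'' in the premises to mean fair at \emph{every} valuation of $R_i$. Appendix~\ref{app:weak} shows that the conclusion holds under this weaker assumption too.
\end{remark}

\section{Related Work}\label{sec:related}

Strategy projections are due to Segala~\cite{Seg95}. Kwiatkowska et al.~\cite{KNPQ13} used them to prove the AG rules for PA, and observed that complete strategies suffice for safety. The parametric rules are due to Mertens et al.~\cite{MQK25}, who build on work on monotonicity in parametric Markov chains~\cite{SJK19}. The idea of passing from $(v,v)$ to $(v_+,v_+)$ through $(v_+,v)$ is also theirs, and we keep it. What we replace is the justification of each of the two steps. On paths of positive probability, the strategy $\tau$ of Lemma~\ref{lem:proj} coincides with their projection, since both induce the same measure.

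An extended version~\cite{MQK26} retains projections based on conditional probabilities and adds robust automata and simulation-based rules. Our counterexamples refer to the June 2025 full version of~\cite{MQK25}; we make no claim about the exact statements in~\cite{MQK26}. We do not treat the additional rules in the appendix of~\cite{MQK25}.

Our tools are classical. The correspondence between mixtures of deterministic strategies and randomised strategies goes back to Kuhn~\cite{Kuh53} and Aumann~\cite{Aum64}. The weights $c(\rho)$ form a realization plan in the sense of von Stengel~\cite{vS96}. Chatterjee et al.~\cite{CDGH15} fix the coin flips of a strategy to remove randomisation in Markov decision processes. Our step is to put the coin flips of the other component into the same seed, which makes the resulting mixture independent of the valuation being varied.

\section{Conclusion}

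Seen from one component, the rest of a parallel composition is a randomly chosen deterministic strategy. Averaging over this choice proves the monotonicity rule, and merging the strategies into one proves the AG rules. Graph preservation is needed only for the fair monotonicity rule, where partial strategies must be completed at two valuations at once.

\appendix

\section{Weaker Fairness Premises}\label{app:weak}

\begin{proposition}
Theorem~\ref{thm:mono}(b) remains true if its premises are required only for strategies that are $\fair_{\C_i}$ at every valuation of $R_i$.
\end{proposition}

\begin{proof}
Again replace $\M_i$ by $\ext{\M_i}{\Sigma}$, and put $\C=\C_1\cup\C_2$. Call a strategy of $\M$ \emph{robust} if it is $\fair_\C$ at every pair $(v_1,v_2)\in R_1\times R_2$. Let $\tau$ be the projection of a robust strategy. By~\eqref{eq:pay} and Lemma~\ref{lem:compl}(b), $\bar\tau$ is fair throughout $R_1$ and has the same solution function there as $\tau$. The premise for $\bar\tau$ gives $f(v,v)\le f(v_+,v)$, and the second step is symmetric. So the conclusion holds for robust strategies.

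Now let $\sigma$ be fair at $v$ and $v_+$. Put $(x,y)=(v,v_+)$, or $(x,y)=(v_+,v)$ in the decreasing case. We must show $\sol_{\M,\sigma}(x)\le\sol_{\M,\sigma}(y)$, and may assume that the right side is finite. We approximate $\sigma$ by robust strategies.

\emph{A fallback strategy.} This step is the usual end-component analysis~\cite[Chapter~10]{BK08}. Under $y$ and $\sigma$, call a state or state-action pair \emph{used} if it occurs with positive probability, and \emph{recurrent} if it occurs infinitely often with positive probability. Let $T$ be the set of recurrent states. Define a complete memoryless strategy $\kappa$ as follows. In $T$ it chooses uniformly among the recurrent pairs, in the other used states it chooses uniformly among the used pairs, and elsewhere it is arbitrary.

Almost every run of $\sigma$ has a trace in $\Fair_\C$, contains only used pairs, and eventually contains only recurrent ones. Moreover, if it takes a pair infinitely often, it visits each positive-probability successor of that pair infinitely often. Hence, in the finite Markov chain induced by $\kappa$:
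\begin{itemize}
\item neither the set of used states nor $T$ can be left;
\item $T$ is reachable from each used state $s$: follow such a run from $s$ until it enters $T$;
\item from each $s\in T$, a label of each member of $\C$ is reachable: follow the tail of such a run that visits $s$ infinitely often.
\end{itemize}
These are properties of the graph. So $\kappa$, started in a used state, is fair at all pairs in $R_1\times R_2$.

For a reward function, recurrent pairs have reward zero because $\sol_{\M,\sigma}(y)<\infty$, and $\kappa$ reaches $T$ in finite expected time. Thus its expected reward at $y$, from any used state, is at most some $K<\infty$. For a language put $K=1$.

\emph{Deadlines.} Let $\varepsilon>0$. For $0=n_0<n_1<\cdots$, say that window $k$ \emph{fails} if some member of $\C$ contributes no label to the steps $n_k,\dots,n_{k+1}-1$. Since $\sigma$ is fair at $x$ and $y$, we can choose the $n_k$ successively so that window $k$ fails with probability at most $\varepsilon2^{-k-1}$ at both valuations. Let $\sigma'$ follow $\sigma$ until the end of the first failing window, and $\kappa$ afterwards.

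At every pair in $R_1\times R_2$, a run of $\sigma'$ almost surely either passes all windows or switches to $\kappa$ in a used state. So $\sigma'$ is robust. At $x$ and $y$ it agrees with $\sigma$ up to a switch that has probability at most $\varepsilon$. For every $m>0$ we obtain
\[
\Ex^{x,\sigma}_\M(\min(g,m))-m\varepsilon\;\le\;\sol_{\M,\sigma'}(x)\;\le\;\sol_{\M,\sigma'}(y)\;\le\;\sol_{\M,\sigma}(y)+K\varepsilon.
\]
Let $\varepsilon\to0$ and then $m\to\infty$.
\end{proof}

\section{Why the Side Conditions Are Needed}\label{app:diff}

All regions in the following examples are graph-preserving.

\begin{example}[Rewards that depend on $p$]
Let $\M_1=\M_2$ have alphabet $\Sigma=\{\mathsf a,\mathsf b\}$. The initial state has one $\mathsf b$-step, leading to $s_1$ with probability $1-p$ and to $s_2$ with probability $p$. State $s_1$ has an $\mathsf a$-step to $s_2$, and both $s_1$ and $s_2$ have $\mathsf b$-loops. Let $\Rew(\mathsf a)=p$, $\Rew(\mathsf b)=0$ and $p\in[\frac13,\frac12]$.

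Every strategy of a component has solution function $c\cdot p(1-p)$ for a constant $c\in[0,1]$, and this is increasing on the region. In the composition, play $\mathsf a$ when possible and $\mathsf b$ otherwise. The solution function is $p(1-p)^2$, which falls from $\frac4{27}$ to $\frac18$. This strategy is fair for $\{\{\mathsf b\}\}$ at every valuation, so both forms of the monotonicity rule fail.
\end{example}

\begin{example}[Fairness depends on the valuation]\label{ex:walk}
Let $\M_1$ start with a $\mathsf c$-step that leads to $H$ with probability $p$ and to $T$ otherwise. Both $H$ and $T$ have only an $\mathsf a$-loop. Let $\M_2$ have two states, each with a single $\mathsf b$-step that leads to the first state with probability $q$ and to the second otherwise. Take $R_1=R_2=(0,1)^2$, $\C_1=\{\{\mathsf a\}\}$, $\C_2=\{\{\mathsf b\}\}$ and $\Sigma=\{\mathsf a\}$. Let $\Lang$ say that $\mathsf a$ occurs.

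The premises of Theorem~\ref{thm:mono}(b) hold: the only complete strategy of $\M_1$ has value $1$, and $p$ does not occur in $\M_2$. Let $\sigma$ begin with $\mathsf c$. After $T$, it alternates $\mathsf a$ and $\mathsf b$. After $H$, it repeats $\mathsf b$, and inserts one $\mathsf a$ after each $\mathsf b$-step at which the two outcomes of $\mathsf b$ have occurred equally often.

At $q=\frac12$ the underlying random walk is recurrent, so $\sigma$ is fair. At $q=\frac23$ the walk returns to the origin with probability $\frac23$. There $\sigma$ is not fair, and its value $1-p/3$ strictly decreases in $p$. This refutes the proposition at the end of Section~2 of~\cite{MQK25}, by which fairness is the same at all graph-preserving valuations. It also shows that the conclusion of the rule cannot cover all strategies that are fair at just some valuation of the region.
\end{example}

\begin{example}[Empty fairness constraints]
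In Example~\ref{ex:walk}, allow $\C_1=\emptyset$, so that fairness for $\M_1$ means only completeness. Change $\sigma$ to play only $\mathsf b$ after $H$. It is then fair for $\C_1\cup\C_2$ at every valuation and has value $1-p$, although the premises of the monotonicity rule still hold. With $\A=\G=(\Prb(\Lang)\ge1)$, the same strategy refutes the fair asymmetric rule. With $\A_1$ empty and $\A_2=\G$, it refutes the fair circular rule.
\end{example}

\end{document}
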